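\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Gn}{G^{\rm neum}}
\newcommand{\cT}{\mathcal T}

\title{Global solutions of a free boundary problem\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the heat equation in an interval which is fed with mass at one end, while the other end absorbs mass and moves so as to keep the total constant. Carinci, De Masi, Giardin\`a and Presutti proved that this free boundary problem has a unique global generalized solution, and identified it with the element which separates two families of barriers. We give a short proof of these results. The maximum principle, applied to the integrated density, shows that approximate solutions form a Cauchy family, with an error uniform in time. Approximate solutions with a $C^\infty$ edge are obtained by moving the edge back and forth.
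\end{abstract}

\section{Introduction and results}
\label{sec:1}

Take a thin tube in which a substance diffuses according to Fick's law. At the end $r=0$ the substance is pumped in at a constant rate $j>0$, and at distance $X_t$ there is an absorbing wall. The density $u(r,t)$ then satisfies
\begin{equation}
\label{heat}
\partial_t u=\tfrac12\,\partial_r^2u\quad (0<r<X_t),\qquad
\partial_r u(0,t)=-2j,\qquad u(X_t,t)=0 .
\end{equation}
We would like to move the wall in such a way that the amount of substance in the tube,
\[
m(t)=\int_0^{X_t}u(r,t)\,dr ,
\]
never changes. This is a free boundary problem (FBP). It is the continuum counterpart of particle systems in which new particles enter at the origin and the rightmost ones are removed \cite{hydro,book}.

Classical solutions of problems of this kind may develop singularities, see \cite{FP} and the discussion in \cite{CDGP}. For this reason Carinci, De Masi, Giardin\`a and Presutti \cite{CDGP} allowed $m(t)$ to vary by $\eps$. They proved that, as $\eps\to0$, the corresponding densities have a limit which does not depend on how the wall is moved. Their proof combines mass transport inequalities, compactness of a discrete scheme and a coupling of conditioned Brownian motions. The monograph \cite{book} follows the same plan.

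The purpose of this paper is to give an elementary proof of the same results. From the theory of parabolic equations we use only the maximum principle and the solvability of a linear Dirichlet problem with smooth data.

\subsection{The free boundary problem}

For smooth solutions of \eqref{heat} we have $m'(t)=j+\frac12\partial_ru(X_t,t)$. A classical solution of the FBP is therefore a solution of \eqref{heat} with $\partial_ru(X_t,t)=-2j$. The simplest examples are the stationary profiles
\begin{equation}
\label{stat}
\sigma_a(r)=(a-2jr)_+,\qquad X_t\equiv \frac a{2j},\qquad a>0 .
\end{equation}
Throughout the paper $\R_+=[0,\infty)$, and an \emph{initial datum} is a non negative function
\[
\rho_0\in L^1(\R_+)\cap L^\infty(\R_+)\qquad\text{with}\qquad M:=\int\rho_0>0 .
\]
In \cite{CDGP} it also has compact support; as in \cite{book}, we do not require this.

\begin{definition}[Tail, edge and order]
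The tail and the edge of a finite positive measure $\mu$ on $\R_+$ are
\[
F(r;\mu)=\mu([r,\infty)),\qquad R(\mu)=\inf\{r:\ F(r;\mu)=0\},
\]
with $\inf\emptyset=\infty$. We write $\mu\preccurlyeq\nu$ if $F(r;\mu)\le F(r;\nu)$ for all $r\ge0$. Densities are identified with measures, and weak convergence is tested on bounded continuous functions.
\end{definition}

\subsection{Quasi-solutions and generalized solutions}

\begin{definition}[Quasi-solutions]
\label{def:quasi}
Let $0<T\le\infty$ and $\eps>0$. A pair $(X,u)$ is a quasi-solution in $[0,T)$, with datum $\rho_0$ and accuracy $\eps$, if:
\begin{itemize}
\item[(i)] $X$ is continuous and strictly positive; $u$ is non negative and vanishes for $r>X_t$; the map $t\mapsto u(\cdot,t)$ is continuous from $[0,T)$ to $L^1(\R_+)$;
\item[(ii)] $u$ is of class $C^{2,1}$ in $\{0\le r<X_t,\ 0<t<T\}$; for $0<t<T$ the function $u(\cdot,t)$ is continuous on $\R_+$ and \eqref{heat} holds;
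\item[(iii)] $\int|u(r,0)-\rho_0(r)|\,dr\le\eps$, and $|m(t)-m(0)|\le\eps$ for all $t<T$.
\end{itemize}
We call it \emph{smooth} if $X\in C^\infty([0,T))$ and $u$ is $C^\infty$ in $\{0\le r\le X_t,\ 0\le t<T\}$.
\end{definition}

\begin{remark}
In \cite{CDGP} the edge of a quasi-solution is Lipschitz and piecewise $C^1$, and $u$ is the classical solution of the linear problem \eqref{heat}, represented by its Green function. That class contains our smooth quasi-solutions and is contained in the class of Definition \ref{def:quasi}. We prove existence in the smallest of the three classes and uniqueness in the largest, so the results hold for each of them.
\end{remark}

\begin{definition}[Generalized solutions]
A sequence $(X^{(n)},u^{(n)})$ of quasi-solutions in $[0,T)$ with datum $\rho_0$ is \emph{optimal} if its accuracies tend to $0$. A function $\rho$ is a generalized solution in $[0,T)$ with datum $\rho_0$ if, for some optimal sequence, $u^{(n)}(\cdot,t)\to\rho(\cdot,t)$ weakly for every $t\in[0,T)$.
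\end{definition}

The three theorems below contain Theorems 1.2--1.4 of \cite{CDGP}.

\begin{theorem}[Existence and uniqueness]
\label{exist}
Let $\rho_0$ be an initial datum.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is a smooth quasi-solution in $[0,\infty)$ with accuracy $\eps$. In particular optimal sequences exist in every interval $[0,T)$.
\item[(b)] There is a function $\bar\rho\ge0$ on $\R_+\times\R_+$, with $\bar\rho(\cdot,0)=\rho_0$, such that every quasi-solution in $[0,T)$ with accuracy $\eps$ satisfies
\begin{equation}
\label{rate}
\big|F(r;u(\cdot,t))-F(r;\bar\rho(\cdot,t))\big|\le4\eps,\qquad r\ge0,\quad 0\le t<T .
\end{equation}
Hence every optimal sequence converges weakly to $\bar\rho$.
\item[(c)] In every interval $[0,T)$ the function $\bar\rho$ is the only generalized solution. It is continuous in $(r,t)$ for $t>0$, and up to $t=0$ if $\rho_0$ is continuous.
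\end{itemize}
\end{theorem}

Continuity at $t=0$ is of course impossible for a discontinuous datum. A classical solution is a quasi-solution for every $\eps$, so it agrees with $\bar\rho$ as long as it exists.

\subsection{Representation by barriers}

The barriers alternate free diffusion with an instantaneous transfer of mass from the right to the origin. Let $G_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$. Diffusion with reflection at $0$ sends a measure $\mu$ to the density
\[
\Gn_t\mu\,(r)=\int_{\R_+}\big[G_t(r-z)+G_t(r+z)\big]\,\mu(dz).
\]
The cut-and-paste operator acts on densities $v$ of mass larger than $j\delta$ by
\[
K^{(\delta)}v=j\delta D_0+v\,\mathbf 1_{[0,R_\delta]},\qquad F(R_\delta;v)=j\delta,
\]
where $D_0$ is the Dirac mass at the origin. Both operators preserve the total mass.

\begin{definition}[Barriers]
For $0<\delta<M/j$ and $k\in\mathbb N$ the lower and upper barriers are
\[
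S^{(\delta,-)}_{k\delta}(\rho_0)=\big(K^{(\delta)}\Gn_\delta\big)^k\rho_0,\qquad
S^{(\delta,+)}_{k\delta}(\rho_0)=\big(\Gn_\delta K^{(\delta)}\big)^k\rho_0 .
\]
\end{definition}

\begin{theorem}[The separating element]
\label{barriers}
For every initial datum $\rho_0$ there is a unique function $S_t(\rho_0)(r)$, continuous in $(r,t)$ for $t>0$, such that for all $r\ge0$ and $t>0$
\begin{align}
F(r;S_t(\rho_0))&=\lim_{\ell\to\infty}F\big(r;S_t^{(2^{-\ell}t,\pm)}(\rho_0)\big)\qquad\text{monotonically},\label{lim}\\
F(r;S_t(\rho_0))&=\sup_{\delta}F\big(r;S_t^{(\delta,-)}(\rho_0)\big)=\inf_{\delta}F\big(r;S_t^{(\delta,+)}(\rho_0)\big),\label{supinf}
\end{align}
where $\delta<M/j$ ranges over the numbers $t/k$, $k\in\mathbb N$. As $t\to0$, $S_t(\rho_0)\to\rho_0$ weakly. If $\rho_0\preccurlyeq\rho_0'$, then $S_t(\rho_0)\preccurlyeq S_t(\rho_0')$.
\end{theorem}

\begin{theorem}[Characterization and bounds on the edge]
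\label{char}
For all $t>0$, $\bar\rho(\cdot,t)=S_t(\rho_0)$. There is $a_1>0$ such that $R(\bar\rho(\cdot,t))>a_1$ for all $t\ge0$. If $R(\rho_0)<\infty$, there is also $a_2<\infty$ such that $R(\bar\rho(\cdot,t))<a_2$ for all $t\ge0$.
\end{theorem}

\subsection{Scheme of the proofs}

In Section \ref{sec:2} we let the barriers act on tails. The cut-and-paste operator becomes $f\mapsto(f-j\delta)_+$, and the inequalities between barriers follow by exchanging two factors.

In Section \ref{sec:3} we construct quasi-solutions. We pull the edge outwards so fast that the mass grows, and then push it towards the origin until the mass is back at its initial value.

Section \ref{sec:4} rests on the following observation. If a quasi-solution is integrated starting from the origin, where the current is known exactly, the function
\[
W(r,t)=M-\int_0^ru(z,t)\,dz
\]
solves $\partial_tW=\frac12\partial_r^2W-j$ to the left of the edge, with $W(0,t)=M$. Neither the outflow nor the velocity of the edge appears here. The failure of mass conservation affects only the value of $W$ beyond the edge, which is at most $2\eps$ in modulus. The maximum principle then compares any two quasi-solutions directly, and this gives the limit. It also places the limit between the barriers. Continuity of $\bar\rho$ is deduced from this last bound.

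\subsection{Remarks}

\noindent{\it Quasi-solutions and barriers.} The definitions and the theorems are due to \cite{CDGP}, and the barriers go back to \cite{DFP,hydro}. We also take from \cite{CDGP} the use of the profiles \eqref{stat} to bound the edge, and the idea of restoring the mass exactly along a sequence of times. There the times are fixed and the velocity is tuned, which requires the lost mass to depend continuously on the velocity. Here we tune the time, and need only the continuity of $m(t)$. As by-products the edges are $C^\infty$ and the error in \eqref{rate} does not grow with $t$. Like \cite{CDGP}, we do not address the regularity of the limiting edge.

\medskip
\noindent{\it Obstacle problems.} The equation for $W$ is that of the oxygen consumption problem of Crank and Gupta \cite{CG}. Integrating the density in order to reach an obstacle problem is a known device. It is used for the inverse first passage problem in \cite{CCCS}, and for branching Brownian motion with selection in \cite{BBP,BBNP}. The closest argument to ours is in Section 4.1 of Berestycki, Brunet, Nolen and Penington \cite{BBNP}. They write the barriers as products of a linear semigroup and a truncation acting on the integrated density, and trap the solution between them by a comparison principle. Section \ref{sec:2} and Proposition \ref{onestep} adapt this idea, and an analogue of \eqref{close} is used in \cite{BBP}. Those papers treat other equations, and their comparisons concern exact solutions, which are constructed separately. Here the comparison applies to the quasi-solutions themselves and produces the solution.

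\medskip
\noindent{\it Weak formulations.} Atar \cite{Atar} treats variable injection and removal rates on the whole line, through an equation driven by a removal measure. His notion of solution is different, and his uniqueness proof goes through barriers.

\section{Mass transport inequalities}
\label{sec:2}

In this section we describe how the barriers act on tails. Let $\cT$ be the set of continuous non increasing functions $f:\R_+\to[0,M]$. For $f\in\cT$ let $\hat f$ be the odd function on $\R$ which equals $M-f$ on $(0,\infty)$. For $t>0$ and $r\ge0$ we define $C_tf(r)=(f(r)-jt)_+$ and
\[
H_tf(r)=M-G_t*\hat f\,(r)=M-\int_0^\infty\big[G_t(r-z)-G_t(r+z)\big]\big(M-f(z)\big)\,dz .
\]
Thus $H_tf$ solves the heat equation on the half line with the value $M$ at the origin. If $f(0)=M$, then $\hat f$ is continuous, and $H_tf(r)$ is jointly continuous up to $t=0$, with initial value $f$.

Since $\hat f$ is odd, non decreasing and bounded by $M$, we have $H_tf\in\cT$. Both $H_t$ and $C_t$ are semigroups on $\cT$. The kernel in square brackets is non negative and has integral at most $1$. Hence $H_t$, like $C_t$, preserves the pointwise order, and from $0\le f-C_hf\le jh$ we get
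\begin{equation}
\label{comm}
H_tf-jh\ \le\ C_hH_tf\ \le\ H_tC_hf\ \le\ H_tf .
\end{equation}
For the middle inequality, note that $H_tC_hf$ is bounded below both by $H_tf-jh$ and by $0$. Moreover $\int_\R|G_t'|=\sqrt{2/(\pi t)}$, so that
\begin{equation}
\label{grad}
\|\partial_rH_tf-\partial_rH_tg\|_\infty\le t^{-1/2}\|f-g\|_\infty .
\end{equation}

Let $\mu$ be a measure of mass $M$ whose tail equals $f\in\cT$ on $(0,\infty)$; an atom at $0$ is allowed. The distributional derivative of $\hat f$ is the sum of $\mu$ and its mirror image. Therefore $-\partial_rH_tf=\Gn_t\mu$, and $H_tf$ is the tail of $\Gn_t\mu$. If $\mu$ is a density, the tail of $K^{(\delta)}\mu$ on $(0,\infty)$ is $C_\delta f$. Writing $F_0=F(\cdot\,;\rho_0)$, we obtain on $(0,\infty)$
\begin{equation}
\label{words}
F\big(\cdot\,;S^{(\delta,-)}_{k\delta}(\rho_0)\big)=(C_\delta H_\delta)^kF_0,\qquad
F\big(\cdot\,;S^{(\delta,+)}_{k\delta}(\rho_0)\big)=(H_\delta C_\delta)^kF_0 .
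\end{equation}
At $r=0$ the tails of all the barriers are equal to $M$.

\begin{proposition}[Gap and monotonicity]
\label{gap}
For $f\in\cT$, $\delta>0$ and $k\ge1$,
\begin{gather}
(H_\delta C_\delta)^kf\le(C_\delta H_\delta)^kf+j\delta,\label{gap1}\\
(C_{2\delta}H_{2\delta})^kf\le(C_\delta H_\delta)^{2k}f,\qquad
(H_\delta C_\delta)^{2k}f\le(H_{2\delta}C_{2\delta})^kf .\label{gap2}
\end{gather}
\end{proposition}

\noindent{\bf Proof.} Write $C=C_\delta$ and $H=H_\delta$. Since $Cg\le g\le Cg+j\delta$ for $g\in\cT$,
\[
(HC)^kf=H(CH)^{k-1}Cf\le H(CH)^{k-1}f\le(CH)^kf+j\delta .
\]
By \eqref{comm}, $CCHHf\le CHCHf$ and $HCHCf\le HHCCf$. This is \eqref{gap2} for $k=1$, and it can be iterated because the operators preserve the order. \qed

\section{Existence of smooth quasi-solutions}
\label{sec:3}

We first recall how to solve \eqref{heat} when the edge is given. We then choose the edge and prove part (a) of Theorem \ref{exist}.

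\subsection{The linear problem}

Fix $\eps>0$. Choose $X_0>0$ and a non negative $u_0\in C^\infty(\R_+)$, supported in $[0,X_0)$ and affine with slope $-2j$ near $0$, such that $\int|u_0-\rho_0|\le\eps$. For instance, approximate $\rho_0$ by a non negative function in $C_c^\infty((0,\infty))$ and add a small bump at the origin. Note that $\int u_0>0$.

We use the following standard fact \cite[Chapter IV, Theorem 5.2]{LSU}. Consider the equation $\partial_tv=a\,\partial_y^2v+b\,\partial_yv$ in $[-1,1]\times[0,\theta]$, with $C^\infty$ coefficients and $a>0$. If the initial and Dirichlet data are $C^\infty$ and compatible to all orders at the two corners, there is a unique solution, and it is $C^\infty$ in the closed rectangle.

Let $X$ be smooth and positive on $[0,\theta]$, starting from $X_0$. After the substitution $y=r/X_t$, this fact gives a smooth solution of
\[
\partial_tv=\tfrac12\partial_r^2v\quad(|r|<X_t),\qquad v(\pm X_t,t)=2jX_t,\qquad v(r,0)=u_0(|r|)+2j|r| .
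\]
Indeed $v(\cdot,0)$ is smooth, being constant near $0$, and near the corners the data are those of the solutions $\pm2jr$. By uniqueness $v$ is even. Hence $u=v-2jr$, restricted to $0\le r\le X_t$, solves \eqref{heat} with initial value $u_0$. Again by uniqueness, $u$ up to time $t$ depends only on the edge up to time $t$. The maximum principle in $\{|r|\le X_t\}$, applied to $v-2jr$ and to $v$, gives
\begin{equation}
\label{bound}
0\le u(r,t)\le\|u_0\|_\infty+2j\sup_{s\le t}X_s .
\end{equation}
In particular the outflow $\lambda(t)=-\frac12\partial_ru(X_t,t)$ is non negative, and
\begin{equation}
\label{mass}
m'(t)=j-\lambda(t)\le j .
\end{equation}

\subsection{Choice of the edge}

\begin{lemma}[A fast edge gains mass]
\label{fast}
Let the edge be given up to time $s\ge0$, and let $h>0$. If $V$ is large enough, then $m(s+h)>m(s)$ for every smooth positive continuation of the edge such that
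\begin{equation}
\label{line}
X_t\ge X_s+V(t-s)-1/V,\qquad s\le t\le s+h .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The function $\phi(r,t)=2\cosh(2Vr)\,e^{-2V[X_s+V(t-s)]}$ satisfies $\partial_t\phi+\frac12\partial_r^2\phi=0$ and $\partial_r\phi(0,t)=0$. By \eqref{line}, $\phi(X_t,t)\ge e^{-2}$. Two integrations by parts give
\[
\frac d{dt}\int_0^{X_t}u\phi\,dr=j\phi(0,t)-\lambda(t)\phi(X_t,t)\le 2je^{-2VX_s}-e^{-2}\lambda(t).
\]
We integrate over $[s,s+h]$, using $u\phi\ge0$ and $\int_0^{X_s}\phi(r,s)\,dr\le1/(2V)$:
\[
e^{-2}\int_s^{s+h}\lambda(t)\,dt\le\frac{\|u(\cdot,s)\|_\infty}{2V}+2jh\,e^{-2VX_s}.
\]
For large $V$ the right hand side is less than $e^{-2}jh$, and the claim follows from \eqref{mass}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{exist}, part (a).} Let $h=\eps/(2j)$ and $t_0=0$. Suppose that the edge has been defined on $[0,t_k]$, as the restriction of a smooth positive function on a longer interval, and that $m(t_k)=m(0)$.

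Take $V$ from Lemma \ref{fast} with $s=t_k$. Continue the edge to a smooth, positive and bounded function on $[0,t_k+2h)$ which satisfies \eqref{line} and tends to $0$ as $t\uparrow t_k+2h$. This is possible because \eqref{line} is strict at $t=s$: with a cutoff we pass in a short time from any smooth extension to the line $X_s+V(t-s)$, we follow the line up to time $s+h$, and then we descend.

By the lemma, $m(t_k+h)>m(0)>0$. By \eqref{bound}, $m(t)\to0$ as $t\uparrow t_k+2h$. Hence there is $t_{k+1}\in(t_k+h,t_k+2h)$ with $m(t_{k+1})=m(0)$. We keep the edge up to time $t_{k+1}$ and repeat the construction.

Since $t_k\ge kh$, we obtain a smooth positive edge on $[0,\infty)$. For $t_k\le t\le t_{k+1}$, \eqref{mass} gives
\[
m(0)-2jh\le m(t_{k+1})-j(t_{k+1}-t)\le m(t)\le m(t_k)+j(t-t_k)\le m(0)+2jh ,
\]
that is, $|m(t)-m(0)|\le\eps$. \qed

\section{Characterization and uniqueness}
\label{sec:4}

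All the remaining statements follow from one comparison lemma. We apply it first to two quasi-solutions, and then to a quasi-solution and one step of a barrier.

\subsection{The key inequality}

Let $Q=(0,\infty)\times(s,s']$ with $0\le s<s'<\infty$. We say that $w$ solves
\begin{equation}
\label{E}
\partial_tw=\tfrac12\partial_r^2w-j
\end{equation}
at a point of $Q$ if it is a $C^{2,1}$ solution in a neighborhood of that point relative to $Q$.

\begin{definition}[Subsolutions and supersolutions]
Let $w$ be bounded and continuous in $Q$, and differentiable in $r$ with $\partial_rw\le0$. We call $w$ a \emph{subsolution} if it solves \eqref{E} wherever $w>0$. We call it a \emph{supersolution} if $w\ge0$ and it solves \eqref{E} wherever $\partial_rw<0$.
\end{definition}

\begin{lemma}[Comparison]
\label{comp}
Let $A$ be a subsolution and $B$ a supersolution. If $\limsup(A-B)\le0$ at every point of $\overline Q\setminus Q$, then $A\le B$ in $Q$.
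\end{lemma}

\noindent{\bf Proof.} Suppose not. For small $\eta>0$ the function $D=A-B-\eta(r+t)$ has a positive supremum. By the boundary condition, and because $D\to-\infty$ as $r\to\infty$, the supremum is attained at a point of $Q$. At this point $A>B\ge0$, so $A$ solves \eqref{E}. Also $\partial_rD=0$, whence $\partial_rB=\partial_rA-\eta<0$, so $B$ solves \eqref{E} as well. Thus $\partial_tD-\frac12\partial_r^2D=-\eta<0$. But at a maximum in $Q$ we have $\partial_tD\ge0$ and $\partial_r^2D\le0$. \qed

\begin{lemma}[The integrated density]
\label{W}
Let $(X,u)$ be a quasi-solution in $[0,T)$ with accuracy $\eps$, and let $W(r,t)=M-\int_0^ru(z,t)\,dz$. Then $W$ is bounded and continuous on $\R_+\times[0,T)$, and
\begin{equation}
\label{Wb}
W(0,t)=M,\qquad|W(r,0)-F_0(r)|\le\eps,\qquad|W(r,t)-F(r;u(\cdot,t))|\le2\eps .
\end{equation}
If $s'<T$, then $W-2\eps$ is a subsolution and $W+2\eps$ is a supersolution in $Q$.
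\end{lemma}

\noindent{\bf Proof.} Continuity follows from (i) in Definition \ref{def:quasi}. The bounds \eqref{Wb} follow from (iii), since $W(r,t)-F(r;u(\cdot,t))=M-m(t)$. They show that $-2\eps\le W\le M$ everywhere, and that $W\le2\eps$ for $r\ge X_t$. For $t>0$ we have $\partial_rW=-u\le0$, with equality for $r\ge X_t$. Thus each of the conditions $W>2\eps$ and $\partial_rW<0$ forces $r<X_t$, and in that region
\[
\partial_tW=-\tfrac12\int_0^r\partial_z^2u(z,t)\,dz=-\tfrac12\partial_ru(r,t)-j=\tfrac12\partial_r^2W-j .
\]
\qed

\begin{proposition}[Stability]
\label{key}
Consider two quasi-solutions in $[0,T)$ with data $\rho_0\preccurlyeq\rho_0'$ and accuracies $\eps$, $\eps'$. Their integrated densities satisfy
\[
W\le W'+2(\eps+\eps')\qquad\text{on }\R_+\times[0,T).
\]
\end{proposition}

\noindent{\bf Proof.} By \eqref{Wb} and $\rho_0\preccurlyeq\rho_0'$, the inequality holds at $r=0$ and at $t=0$. Apply Lemma \ref{comp} to $A=W-2\eps$ and $B=W'+2\eps'$, with $s=0$ and any $s'<T$. \qed

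\medskip
By part (a) of Theorem \ref{exist} there are quasi-solutions in $[0,\infty)$ with datum $\rho_0$ and accuracies $\eps_n\to0$. By Proposition \ref{key} their integrated densities $W_n$ form a Cauchy sequence for the uniform norm on $\R_+\times\R_+$. We define
\[
F_t(r)=\lim_{n\to\infty}W_n(r,t).
\]
By \eqref{Wb} this agrees with our notation $F_0$ when $t=0$. Comparing an arbitrary quasi-solution with $W_n$ and letting $n\to\infty$, we get
\begin{equation}
\label{near}
|W(r,t)-F_t(r)|\le2\eps,\qquad|F(r;u(\cdot,t))-F_t(r)|\le4\eps .
\end{equation}
The function $F_t(r)$ is jointly continuous and non increasing in $r$, with $F_t(0)=M$. The second bound in \eqref{near} shows that $F_t(r)\to0$ as $r\to\infty$. In particular $F_t\in\cT$.

\subsection{Lower and upper bounds}

\begin{proposition}[One step]
\label{onestep}
For all $s\ge0$ and $h>0$,
\[
C_hH_hF_s\le F_{s+h}\le H_hC_hF_s .
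\]
\end{proposition}

\noindent{\bf Proof.} In $Q=(0,\infty)\times(s,s+h]$ let
\[
A(\cdot,t)=H_{t-s}F_s-j(t-s),\qquad B(\cdot,t)=H_{t-s}C_hF_s+j(s+h-t).
\]
Both functions are bounded, non increasing in $r$ and solve \eqref{E} everywhere, and $B\ge0$. So $A$ is a subsolution and $B$ is a supersolution.

The function $A$ extends continuously to $\overline Q$ and equals $F_s$ at $t=s$, and $B\ge A$ by \eqref{comm}. At $r=0$, $t>s$ both functions are continuous and $A\le M\le B$. Therefore
\[
\limsup A\le F_t(r)\le\liminf B\qquad\text{at every point }(r,t)\in\overline Q\setminus Q .
\]
By \eqref{near}, $W_n-2\eps_n\le F_t\le W_n+2\eps_n$. Lemmas \ref{comp} and \ref{W} then give
\[
A\le W_n+2\eps_n,\qquad W_n-2\eps_n\le B\qquad\text{in }Q .
\]
Taking $t=s+h$ and $n\to\infty$, we find $H_hF_s-jh\le F_{s+h}\le H_hC_hF_s$. It remains to recall that $F_{s+h}\ge0$. \qed

\subsection{Continuity of the density}

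\begin{proposition}[Regularity]
\label{reg}
For $t>0$ the function $F_t$ is in $C^1(\R_+)$. The density $\bar\rho(r,t):=-\partial_rF_t(r)$ is continuous on $\R_+\times(0,\infty)$, and
\begin{equation}
\label{init}
\|\bar\rho(\cdot,t)-\Gn_t\rho_0\|_\infty\le3j\sqrt t .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} By Proposition \ref{onestep} and \eqref{comm},
\begin{equation}
\label{close}
\|F_{s+h}-H_hF_s\|_\infty\le jh .
\end{equation}
For $\ell\ge0$ and $t>0$ put $h=2^{-\ell}t$ and $\Phi_\ell(\cdot,t)=H_hF_{t-h}$. By \eqref{close}, $\Phi_\ell(\cdot,t)\to F_t$ as $\ell\to\infty$. For $\ell\ge1$ we have $\Phi_{\ell-1}(\cdot,t)=H_h(H_hF_{t-2h})$, so \eqref{grad} and \eqref{close} give
\[
\|\partial_r\Phi_\ell(\cdot,t)-\partial_r\Phi_{\ell-1}(\cdot,t)\|_\infty
\le h^{-1/2}\|F_{t-h}-H_hF_{t-2h}\|_\infty\le j\,2^{-\ell/2}\sqrt t .
\]
Thus $\partial_r\Phi_\ell$ converges uniformly on $\R_+\times(0,T]$ for every finite $T$, and its limit is $\partial_rF_t$. Each function $\partial_r\Phi_\ell=-G_h'*\hat F_{t-h}$ is continuous in $(r,t)$ for $t>0$, by dominated convergence, hence so is the limit. Finally \eqref{init} follows from $-\partial_r\Phi_0=\Gn_t\rho_0$ and $\sum_{\ell\ge1}2^{-\ell/2}<3$. \qed

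\subsection{Conclusion of the proofs}

\noindent{\bf Proof of Theorem \ref{exist}, parts (b) and (c).} Define $\bar\rho$ by Proposition \ref{reg} for $t>0$, and set $\bar\rho(\cdot,0)=\rho_0$. Since $F_t$ decreases to $0$, we have $\bar\rho\ge0$ and $F_t=F(\cdot\,;\bar\rho(\cdot,t))$. So \eqref{rate} is the second bound in \eqref{near}. Convergence of the tails at every $r\ge0$ implies weak convergence, which proves (b).

By (a) and (b), $\bar\rho$ is a generalized solution and there is no other. Its continuity for $t>0$ is Proposition \ref{reg}. If $\rho_0$ is continuous, so is $\Gn_t\rho_0(r)$ up to $t=0$, and by \eqref{init} the same holds for $\bar\rho$. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{barriers} and \ref{char}.} Set $S_t(\rho_0)=\bar\rho(\cdot,t)$. Since $C_\delta$ and $H_\delta$ preserve the order, Proposition \ref{onestep} gives by induction
\[
(C_\delta H_\delta)^kF_0\le F_{k\delta}\le(H_\delta C_\delta)^kF_0 .
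\]
By \eqref{words} the outer terms are the tails of the barriers on $(0,\infty)$. By \eqref{gap1} they differ by at most $j\delta$, and by \eqref{gap2} they move monotonically when $\delta$ is halved. This proves \eqref{lim} and \eqref{supinf} for $r>0$; at $r=0$ all the tails equal $M$. A continuous density is determined by its tail, so the separating element is unique. The weak convergence as $t\to0$ follows from $F_t\to F_0$. The preservation of the order is Proposition \ref{key} in the limit $\eps,\eps'\to0$.

It remains to bound the edge. The profile $\sigma_a$ of \eqref{stat} is a quasi-solution with datum $\sigma_a$ for every $\eps$, so $S_t(\sigma_a)=\sigma_a$ by \eqref{rate}. It has mass $a^2/(4j)$ and edge $a/(2j)$. For small $a$ we have $a^2/(4j)\le F_0(a/(2j))$, hence $\sigma_a\preccurlyeq\rho_0$. It follows that $\sigma_a\preccurlyeq\bar\rho(\cdot,t)$ for all $t\ge0$, and any $a_1\in(0,a/(2j))$ will do. If $R(\rho_0)<\infty$, then $\rho_0\preccurlyeq\sigma_b$ with $b=\|\rho_0\|_\infty+2jR(\rho_0)$. Hence $\bar\rho(\cdot,t)\preccurlyeq\sigma_b$ for all $t\ge0$, and any $a_2>b/(2j)$ will do. \qed

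\end{document}
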